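\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{\bf Counting the eigenvalues of a distributed matrix:\\
Optimal algorithms and matching lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n\times n$ positive semidefinite matrix is the sum of $m$ matrices held by
separate machines. The task is to count its eigenvalues above a threshold,
where those in a window of width $\gamma$ may be counted either way. We
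determine the randomized communication complexity of this generalized rank
problem in the blackboard model, for all $\gamma$ below an absolute constant
and all $2\le m\le 2^n$. It is $\Theta\big(mn^2\log(2+1/(m\gamma^2))\big)$ when
$m\le\gamma^{-2}$. With more machines it is $m+n^2/\gamma^2$, up to logarithmic
factors. The lower bound holds for fully interactive protocols, and in the
first regime it is attained by a single round of dithered quantization. As a
consequence, solving a two-machine linear system with condition number
$\kappa\ge n^{O(1)}$ to constant accuracy takes $n^2\log\kappa$ bits, up to a
factor $\log^2 n$.
\end{abstract}

\section{Introduction}

The generalized rank of a positive semidefinite matrix is the number of its
eigenvalues above a given threshold. It tells us how many principal components
to keep, how many samples a randomized low-rank method needs, and how to divide
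the work in a spectrum-slicing eigensolver. When the data are spread over $m$
machines, the matrix arises as a sum
\[
A=A_1+\dots+A_m
\]
of local $n\times n$ matrices, and the cost of interest is communication.

Zhang, Wainwright and Jordan~\cite{ZWJ} initiated the study of this problem.
They showed that deterministic protocols need $\Omega(n^2)$ bits. In contrast,
a randomized polynomial filter estimates a rank $r$ to relative error
$r^{-1/2}$ with $\widetilde O(mn)$ bits, and $\Omega(n)$ bits are necessary for
this accuracy. They asked two questions. Does higher accuracy force
$\Omega(n^2)$ bits even with randomization? And does the lower bound grow in
proportion to the number of machines?

In this paper we find the complexity of the high-accuracy problem as a joint
function of the dimension $n$, the number of machines $m$, and the width
$\gamma$ of the window in which eigenvalues may be counted either way:
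\begin{equation}\label{eq:main}
\begin{cases}
\Theta\Big(mn^2\log\big(2+\frac1{m\gamma^2}\big)\Big)
  &\text{if } m\le\gamma^{-2},\\[4pt]
\widetilde\Theta\big(m+n^2/\gamma^2\big)&\text{if } m>\gamma^{-2}.
\end{cases}
\end{equation}
The case of two machines and a small constant gap answers the first question.
The formula also shows how the number of machines enters: each of the first
$\gamma^{-2}$ machines adds the cost of a whole matrix, and further machines
add almost nothing. In the first regime the optimal protocol has one round, so
interaction saves at most a constant factor.

Earlier quadratic lower bounds for rank are of a different kind. Chu and
Schnitger~\cite{CS} treat deterministic protocols for integer matrices.
Randomized and quantum bounds are known over finite fields~\cite{SW,LSWW,SS},
and Wang~\cite{Wang} recently obtained such bounds for exact singularity of
integer matrices. These results concern exact algebraic rank and give no
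control of the spectral gap. Vempala, Wang and Woodruff~\cite{VWW} prove a
quadratic bound for outputting the exact solution of a linear system;
see~\cite{GLPSWY} for later work on regression. For approximate real problems,
Dagan, Kur and Shamir~\cite{DKS} prove a quadratic bound for one-way protocols
that find a null vector, and Braverman et al.~\cite{BHSW} prove tight bounds
for algorithms restricted to matrix-vector products. To our knowledge,
$\Omega(n)$ remains the best published randomized bound for generalized rank.

\section{Background and problem formulation}

We first define the problem and the model, and then collect some standard
tools.

\subsection{Generalized matrix rank}

The matrices $A_1,\dots,A_m$ are positive semidefinite (PSD), and their sum
satisfies $\|A\|\le1$. Let $\rank(A,c)$ be the number of eigenvalues of $A$
that exceed $c$. Throughout, we fix thresholds $1/4\le c_2<c_1\le1/2$ and call
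$\gamma=c_1-c_2$ the gap. Following~\cite{ZWJ}, we use this notion of
correctness.

\begin{definition}
An estimate $\widehat r$ is correct with tolerance $\delta\ge0$ if
\[
(1-\delta)\rank(A,c_1)\le\widehat r\le(1+\delta)\rank(A,c_2).
\]
\end{definition}

\subsection{Communication model}

The machines share public randomness and write on a common blackboard. The
contents of the blackboard determine who writes next. Messages are arbitrary
measurable functions of the available information, and the number of rounds is
unrestricted. At the end, one machine announces the estimate. We write $\cR$
for the least worst-case number of bits written by a protocol that is correct
with probability at least $2/3$ on every input.

\subsection{Notation and probabilistic tools}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the
operator norm and $\|\cdot\|_*$ for the nuclear norm. A standard Gaussian
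matrix has independent $N(0,1)$ entries and is $n\times n$ unless stated
otherwise. For $w=(u,v)\in\R^{2n}$, we call
\[
\xi(w)=uv^T/\sqrt n
\]
a \emph{spike}. The singular values of an $a\times b$ standard Gaussian matrix
with $a\ge b$ lie within $\sqrt b+t$ of $\sqrt a$, except with probability
$2e^{-t^2/2}$~\cite{Ver}. The Gaussian log-Sobolev inequality~\cite{Gross}
states that a probability measure $P$ with density proportional to $e^\psi$
with respect to $N(0,\Sigma)$ satisfies
\begin{equation}\label{eq:lsi}
\KL\big(P\,\|\,N(0,\Sigma)\big)\le\tfrac12\|\Sigma\|\;\E_P|\nabla\psi|^2 .
\end{equation}

The abbreviation w.h.p.\ means with probability tending to one as
$n\to\infty$. For sequences of laws, we write $P\lhd Q$ (contiguity) if
$Q(E)\to0$ implies $P(E)\to0$. This relation is transitive. It is preserved by
applying the same Markov kernel to both laws, and by changes of size $o(1)$ in
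total variation. It holds whenever $\KL(P\|Q)=O(1)$.

\section{Main results and their consequences}

We give the algorithms first, then the lower bound, and then its consequences
for other problems in linear algebra.

\subsection{Upper bounds}

Both algorithms build a matrix $\widetilde A$ close to $A$ in operator norm,
and report the number of its eigenvalues above $(c_1+c_2)/2$.

\paragraph{Algorithm 1 (dithered square roots).}
Let $s=c\gamma/\sqrt n$ for a small constant $c$. For each entry $b$ of
$A_i^{1/2}$, draw a public uniform $u\in[-s/2,s/2]$. Machine $i$ writes the
integer $z$ nearest to $(b+u)/s$ in a prefix code of length $O(\log(2+|z|))$.
Let $\widetilde B_i$ have entries $sz-u$, and set
$\widetilde A=\sum_i\widetilde B_i\widetilde B_i^T-(mns^2/12)I$.

\paragraph{Algorithm 2 (sampling).}
Machine $i$ writes $t_i=\lceil m\tr A_i\rceil$. Let $T=\sum_it_i$; if $T=0$,
report zero. Repeat the following $O(n\gamma^{-2}\log n)$ times. Publicly
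choose $i$ with probability $t_i/T$. Machine $i$ draws one of its eigenvectors
with probability proportional to the eigenvalue, and scales it to a vector $x$
with $|x|^2=T\tr(A_i)/t_i$. It writes $x$ to Euclidean accuracy
$\gamma/(20\sqrt{n+1})$. Let $\widetilde A$ be the average of the outer
products of the written vectors.

\begin{theorem}\label{thm:upper}
For every $\delta\ge0$:
\begin{enumerate}
\item[(a)] If $m\le\gamma^{-2}$, then
$\cR=O\big(mn^2\log(2+1/(m\gamma^2))\big)$.
\item[(b)] For all $m$, we have
$\cR=O\big(m\log(mn)+n^2\gamma^{-2}\log^2(n/\gamma)\big)$.
\end{enumerate}
\end{theorem}

The ingredients, subtractive dithering~\cite{GS} and matrix
sampling~\cite{Tropp}, are classical. Quantizing the square root of $A_i$ is
what gives the precise logarithm in part~(a).

\subsection{Lower bound}

Our main result is that these algorithms cannot be substantially improved.

\begin{theorem}\label{thm:lower}
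There are absolute constants $\gamma_0>0$ and $d_0$ with the following
property. Let $d=\min\{n,\lfloor1/\delta\rfloor\}$, and suppose that
$\gamma\le\gamma_0$, $d\ge d_0$ and $2\le m\le2^d$. Then
\[
\cR=\Omega\Big(m+d^2\min\{m,\gamma^{-2}\}
\log\Big(2+\frac1{m\gamma^2}\Big)\Big).
\]
\end{theorem}

For $\delta\le1/n$, Theorems~\ref{thm:upper} and~\ref{thm:lower}
give~\eqref{eq:main}. The hard matrices have rank $r=\Theta(n)$. At the
accuracy $\delta=r^{-1/2}$ studied in~\cite{ZWJ}, we therefore obtain the
proposed bound $\Omega(mn)$ whenever $m\le\min\{\gamma^{-2},2^{\sqrt r-1}\}$.
Theorem~\ref{thm:upper}(b) shows that this bound is false once
$m\gg n\gamma^{-2}\log^2(n/\gamma)$ and $\log m=o(n)$.

The theorem comes from the following testing problem. Fix integers $n,h\ge1$
and a real $q\ge1$, and put $k=\lfloor n/20\rfloor$ and $\lambda=100$. For
independent standard Gaussian $w_i$ and $Z$, define
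\begin{equation}\label{eq:instance}
D=\lambda\sum_{i=1}^{\ell}\xi(w_i)+\sqrt2\,Z,\qquad S=N+D+N',
\end{equation}
where $N$ and $N'$ are copies of $q\lambda\sum_{i=1}^k\xi(w_i)+\sqrt2\,Z$,
independent of each other and of $D$. Thus $S$ consists of $2k$ large spikes,
$\ell$ small spikes, and noise. There are $2h$ machines. Machine $a$ holds an
independent standard Gaussian matrix $Z_a$, and all of them see
\[
V=S+\frac q{\sqrt h}\sum_{a=1}^{2h}Z_a .
\]
They must decide whether $\ell=2k-2$ or $\ell=2k$.

\begin{proposition}\label{prop:test}
There are constants $c_0>0$, $q_0>1$ and $n_0$ such that, for all $n\ge n_0$,
$q\ge q_0$ and $h\ge1$, a protocol with error at most $c_0$ under each
hypothesis has cost at least $c_0hn^2\log q$.
\end{proposition}

The proof has two parts. The first shows that a cheaper protocol learns only
$o(n^2)$ bits about the matrix at the scale of the small spikes. An entropy
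power inequality supplies the factor $h$, much as in the Gaussian CEO
problem~\cite{Oohama}. The large spikes supply the factor $\log q$, because
they suppress all Fourier frequencies that are far from low rank.

The second part shows that so little information cannot count the spikes. We
compare three neighboring values of $\ell$, as Chakrabarti and Regev~\cite{CR}
do for the Gap-Hamming problem, using a form of the cut-and-paste
identity~\cite{BJKS}. It then remains to hide one spike in the noise. The
second moment method~\cite{MRZ,PWBM} hides only spikes too weak to create an
outlying eigenvalue. We therefore remove the spike in a bounded number of weak
steps. After each step we restore a nearly isotropic Gaussian posterior, using
a variant of the pinning argument of~\cite{Mon,RT}.

\subsection{Singularity testing and linear equations}

One motivation in~\cite{ZWJ} was that rank bounds should transfer to other
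problems. Our bound does so together with its dependence on precision.

\begin{theorem}\label{thm:linear}
There is a constant $K$ such that the following holds for large $n$ and all
$\kappa\ge n^K$. Two machines hold PSD matrices whose sum satisfies
$\|A\|\le1$. Each task below has randomized communication complexity
$\Omega(n^2\log\kappa/\log^2n)$ and $O(n^2\log\kappa)$.
\begin{enumerate}
\item[(a)] Decide whether $\lambda_{\min}(A)\le1/\kappa$ or
$\lambda_{\min}(A)\ge2/\kappa$.
\item[(b)] Given that $A\succeq I/\kappa$, and given a public vector $b$, find
$\widehat x$ with $|\widehat x-A^{-1}b|\le\frac12|A^{-1}b|$.
\end{enumerate}
\end{theorem}

\section{Proofs}

This section proves the theorems and Proposition~\ref{prop:test}. The two
lemmas behind the proposition are proved in the appendices.

\subsection{Proof of Theorem~\ref{thm:upper}}

By Weyl's inequality, the reported count is correct if
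$\|\widetilde A-A\|<\gamma/2$.

\paragraph{Part (a).}
Let $B=[A_1^{1/2}\ \cdots\ A_m^{1/2}]$, so that $BB^T=A$, $\|B\|\le1$ and
$|B|^2\le n$. The reconstructed matrix is $B+E$, where the entries of $E$ are
independent and uniform on $[-s/2,s/2]$. Hence
\[
\widetilde A-A=BE^T+EB^T+(EE^T-\E\,EE^T).
\]
The standard bounds for sub-Gaussian matrices~\cite[Chapter 4]{Ver} give
$\|EB^T\|=O(s\sqrt n)$ and $\|EE^T-\E\,EE^T\|=O(s^2n\sqrt m)$ with probability
at least $2/3$. Since $\gamma\sqrt m\le1$, the total is below $\gamma/2$ when
$c$ is small. An entry $b$ costs $O(\log(2+b^2/s^2))$ bits. The average of
$b^2/s^2$ over the $mn^2$ entries is at most $1/(c^2m\gamma^2)$, and concavity
of the logarithm gives the stated cost.

\paragraph{Part (b).}
Each sample satisfies $\E xx^T=A$ and $|x|^2\le T/m\le n+1$. By the matrix
Bernstein inequality~\cite{Tropp}, the average of the outer products is within
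$\gamma/4$ of $A$ with probability at least $2/3$. Rounding adds at most
$\gamma/8$. Each vector costs $O(n\log(n/\gamma))$ bits, and each $t_i$ costs
$O(\log(mn))$ bits. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:reduction}

In the reductions, the machine that announces the estimate writes one decision
bit. On the all-zero input, a protocol of cost $C$ then has a machine that
writes with probability at most $(C+1)/m$. Giving this machine the identity
matrix changes the correct answer, so $C=\Omega(m)$.

For the main term, we now let $n$ denote $\lfloor d/2\rfloor$ and construct an
instance of dimension $2n$. To reach the full dimension, take Kronecker
products with an identity matrix and pad with zeros. This changes neither the
gap nor the relative errors.

Consider~\eqref{eq:instance} with $\ell\le2k$. The spikes in $S$ sum to
$U\Delta U'^T/\sqrt n$. Here $U$ and $U'$ are standard Gaussian of size
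$n\times(2k+\ell)$, and $\Delta$ is diagonal with entries at least $\lambda$.
Since $2k+\ell\le n/5$, the nonzero singular values of this sum are at least
$25\sqrt n$ w.h.p. The noise has entries of variance $6$, and so has norm at
most $5\sqrt n$ w.h.p. Therefore, w.h.p.,
\begin{equation}\label{eq:gap}
\sigma_{2k+\ell}(S)\ge20\sqrt n,\qquad\sigma_{2k+\ell+1}(S)\le5\sqrt n .
\end{equation}

Machine $a$ can form $B_a=V/(2h)-qZ_a/\sqrt h$, and these matrices sum to $S$.
W.h.p.\ $\|V\|=O(q\sqrt n)$, and $\|Z_a\|\le5\sqrt n$ for all
$a\le2h\le m\le2^d$. Hence $\|B_a\|=O(q\sqrt{n/h})$ for all $a$. Put
$c=c_2-\gamma$, which we may assume is at least $1/8$, and let
\[
A_a=\frac c{2h}I+\frac\gamma{5\sqrt n}
\begin{pmatrix}0&B_a\\B_a^T&0\end{pmatrix}.
\]
The other machines hold zero. There is a constant $c_3>0$ such that, if
$q\sqrt h\le c_3/\gamma$, then w.h.p.\ $0\preceq A_a\preceq(c/h)I$ for all $a$.
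In that case the input is valid, since $\|A\|\le2c\le1$. On the remaining
inputs the protocol may behave arbitrarily, within the same cost.

The eigenvalues of $A$ are $c\pm\gamma\sigma_j(S)/(5\sqrt n)$.
By~\eqref{eq:gap}, $\rank(A,c_1)=\rank(A,c_2)=2k+\ell$. Since $4k\delta<1$,
comparing a correct estimate with $4k-1$ identifies $\ell$. A constant number
of repetitions makes the error at most $c_0$, so $\cR=\Omega(hn^2\log q)$ by
Proposition~\ref{prop:test}. Finally, choose
\[
h=\min\big\{\lfloor m/2\rfloor,\ \lfloor(c_3/(q_0\gamma))^2\rfloor\big\},
\qquad q=c_3/(\gamma\sqrt h).
\]
For small $\gamma_0$ we have $h\ge1$ and $h=\Omega(\min\{m,\gamma^{-2}\})$.
Also $q\ge\max\{q_0,\,c_3/(\gamma\sqrt m)\}$, which gives the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:test}}

Suppose the proposition is false. Then there is a sequence of instances with
$n\to\infty$ and $q\to\infty$, and of protocols with errors tending to zero and
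cost
\begin{equation}\label{eq:cheap}
C=o(hn^2\log q).
\end{equation}
By averaging we may take the protocols to be deterministic, with the decision
on the blackboard. For each $V$ there are at most $2^C$ possible blackboards
$\omega$. The inputs $(Z_1,\dots,Z_{2h})$ that produce $\omega$ form a product
set $\mathcal A_1\times\dots\times\mathcal A_{2h}$, and we discard those
$\omega$ for which this set is null. Write $\pi=(V,\omega)$, let $\Pi$ be its
random value, and let $d\pi$ be Lebesgue measure times counting measure.

Split the machines into halves, and put
\[
X=\frac q{\sqrt h}\sum_{a\le h}Z_a,\qquad X'=\frac q{\sqrt h}\sum_{a>h}Z_a .
\]
For fixed $\pi$, let $f_\pi$ be the density of $X$ restricted to the event that
$Z_a\in\mathcal A_a$ for all $a\le h$. Its total mass is
$p_\pi=\prod_{a\le h}\Pp[Z_a\in\mathcal A_a]$. Define $f'_\pi$ and $p'_\pi$ in
the same way from $X'$, and set $g_\pi(y)=f'_\pi(V-y)$. Since $V=X+S+X'$, the
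pair $(\Pi,X)$ has density $f_\pi(x)g_\pi(x+S)$ given $S$. In particular,
\begin{equation}\label{eq:norm}
\iint f_\pi(x)\,g_\pi(x+S)\,dx\,d\pi=1\qquad\text{for every matrix }S.
\end{equation}
Now define
\[
M=X+N,\qquad F_\pi(x)=\E f_\pi(x-N),\qquad G_\pi(x)=\E g_\pi(x+N').
\]
The functions $F_\pi$ and $G_\pi$ are positive and smooth. Given $D$ and the
variables that define it,
\begin{equation}\label{eq:product}
(\Pi,M)\text{ has density }F_\pi(x)\,G_\pi(x+D).
\end{equation}
We study the protocol at the intermediate value $\ell=2k-1$.

\begin{lemma}\label{lem:score}
If $n,q\to\infty$ and~\eqref{eq:cheap} holds, then for $\ell=2k-1$,
\begin{equation}\label{eq:score}
\E|\nabla\log F_\Pi(M)|^4+\E|\nabla\log G_\Pi(M+D)|^4=o(n^4).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:overlap}
Let $p_-$ and $p_+$ be the densities of $\Pi$ for $\ell=2k-2$ and $\ell=2k$.
If~\eqref{eq:score} holds, then $\int\sqrt{p_-p_+}\,d\pi$ does not tend to
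zero.
\end{lemma}

See Appendices~\ref{app:score} and~\ref{app:overlap} for the proofs. If both
errors are at most $\epsilon$, then splitting the integral according to the
decision gives $\int\sqrt{p_-p_+}\,d\pi\le2\sqrt\epsilon$. This contradicts the
two lemmas. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}

For the upper bounds, one machine sends its matrix to accuracy $1/(4\kappa)$ in
operator norm. A net of this accuracy has $\kappa^{O(n^2)}$ points.

For the lower bounds, take $h=1$ and $q\ge n$ in~\eqref{eq:instance}. As in
Section~\ref{sec:reduction}, w.h.p.\ the machines hold matrices $T_1,T_2$ of
norm $O(q)$ whose sum is $T=S/(5\sqrt n)$. Let $p=\lceil2\log_2n\rceil$ and
$d=n-4k+2$. Let $\mu$ be the least eigenvalue of the leading $d\times d$ block
of $(I+T^TT)^{-2p}$.

If $\ell=2k$, then~\eqref{eq:gap} shows that only $d-2$ eigenvalues of
$(I+T^TT)^{-2p}$ exceed $17^{-2p}$. Thus $\mu\le17^{-2p}\le4^{-p}n^{-12}$. If
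$\ell=2k-2$, then $d$ eigenvalues are at least $4^{-p}$, and their eigenspace
is uniformly distributed. It is the column space of an $n\times d$ Gaussian
matrix. W.h.p.\ that matrix has norm at most $3\sqrt n$, and its leading square
block has least singular value at least $1/n$~\cite{Edelman}. Thus
$\mu\ge4^{-p}n^{-4}$.

We next express this filter through local quadratic forms. Let $x_0\in\R^d$,
padded with zeros, and let $y=(x_i,a_i,b_i,e_i)_{i=1}^p\in\R^{4pn}$. Consider
the equations
\[
a_i=T_1x_i,\qquad b_i=a_i+T_2x_i,\qquad e_i=T_1^Tb_i,\qquad
x_i+e_i+T_2^Tb_i=x_{i-1}.
\]
Each of them is known to one machine. Their solution $y^*$ has
$x_p^*=(I+T^TT)^{-p}x_0$. If $y$ has residual vector $\varrho$, then
$(I+T^TT)x_i$ and $x_{i-1}$ differ by $O(q|\varrho|)$. Since $(I+T^TT)^{-1}$ is
a contraction, the number $L=q^4$ satisfies $|y-y^*|\le L|\varrho|$ and
$|y^*|\le L|x_0|$.

Let $H$ be the matrix of the form $Q=|x_p|^2+L^2|\varrho|^2$ in the variable
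$z=(x_0,y/L)$. It is a sum of two locally known PSD matrices, has dimension
$O(n\log n)$, and has norm $q^{O(1)}$. Taking $y=y^*$ shows that
$\lambda_{\min}(H)\le\mu$. Conversely,
\[
\sqrt\mu\,|x_0|\le|x_p|+L|\varrho|\le\sqrt{2Q},\qquad
|y|/L\le|x_0|+\sqrt Q,
\]
so $|z|^2\le8Q/\mu$. With $\mu_0=4^{-p}n^{-4}/8$, the two hypotheses therefore
give $\lambda_{\min}(H)\ge\mu_0$ and $\lambda_{\min}(H)\le\mu_0n^{-7}$,
respectively, w.h.p.

Task (a) distinguishes these cases after scaling. For task (b), solve
$(H+\mu_0n^{-7}I)x=b$ for a random unit vector $b$. In the first case
$|x|\le1/\mu_0$, and in the second $|x|\ge n^6/(2\mu_0)$ w.h.p., so the
approximate solution identifies $\ell$. Both reductions work with
$q=\kappa^{1/K}$ for a large constant $K$. Choose $n$ so that $H$ fits in the
given dimension, pad with an identity block, and apply
Proposition~\ref{prop:test}. \qed

\section{Discussion}

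We have determined how the cost of counting eigenvalues depends on the
dimension, the gap and the number of machines. The answer is exact up to
constants for $m\le\gamma^{-2}$, and up to logarithmic factors beyond that
point. Although the output is a single integer, counting costs as much as
approximating the entire matrix to accuracy $\gamma$ in operator norm.

Three questions remain. First, our bounds do not match in general at the
coarser accuracy $\delta=r^{-1/2}$. In particular, we have not proved
$\Omega(mn)$ there for a fixed gap and $\gamma^{-2}\ll m\le n$. Second, the
proof uses full-rank noise, so it does not cover the special case
in~\cite{ZWJ} where every small eigenvalue is exactly zero. Filtering out this
noise causes the loss of $\log^2n$ in Theorem~\ref{thm:linear}. Third, our
constants come from a limiting argument, and it would be useful to make them
explicit.

\appendix

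\section{Proof of Lemma~\ref{lem:score}}\label{app:score}

We treat $F$; the argument for $G$ is the same with the halves exchanged. We
often omit the subscript $\Pi$. Let $\cN_t$ be the density of a Gaussian matrix
with entries of variance $t$. Let $f^{(0)}$ be the convolution of $f$ with the
law of $q\lambda\sum_{i\le k}\xi(w_i)$, and let $f^{(t)}=f^{(0)}*\cN_t$. Thus
$F=f^{(2)}$.

The pair $(\Pi,M)$ has density $F_\pi\bar G_\pi$, where
$\bar G_\pi(x)=\E\,G_\pi(x+D)$. Averaging~\eqref{eq:norm} gives
$\E[f^{(t)}(M)/F(M)]\le1$. Hence, for each fixed $t$, w.h.p.
\begin{equation}\label{eq:markov}
f^{(t)}(M)\le e^nF(M).
\end{equation}
Let $-\zeta$ be the Gaussian part of $N$. Then
\begin{equation}\label{eq:shift}
\frac{F(M+x)}{F(M)}
=\int\frac{f^{(0)}(M+\zeta)}{F(M)}\,\cN_2(\zeta-x)\,d\zeta
=\E\big[e^{\ip\zeta x/2-\ip xx/4}\bigm|\Pi,M\big].
\end{equation}
This is an entire function of the complex matrix $x$, with the pairing taken to
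be bilinear. In particular, $\Gamma=\nabla\log F(M)$ equals
$\frac12\E[\zeta\mid\Pi,M]$, so $\E|\Gamma|^8=O(n^8)$ and
$\E\|\Gamma\|=O(\sqrt n)$. Since $|\Gamma|^2\le\|\Gamma\|\,\|\Gamma\|_*$, it
suffices to prove that $\|\Gamma\|_*/n^{3/2}\to0$ in probability.

\subsection{Reduction to a growth estimate}

Let $T$ be $\sqrt n$ times an orthogonal polar factor of $\Gamma$. Then $|T|=n$
and $\ip\Gamma T=\sqrt n\,\|\Gamma\|_*$. Put $\psi(z)=F(M+zT)/F(M)$. For real
$t$, Jensen's inequality in~\eqref{eq:shift} gives
\begin{equation}\label{eq:jensen}
\log\psi(t)\ge t\sqrt n\,\|\Gamma\|_*-t^2n^2/4 .
\end{equation}
For $|z|\le\varepsilon<1$, the inequality $n|\zeta|/2\le|\zeta|^2/8+n^2/2$
gives
\[
|\cN_2(\zeta-zT)|\le e^{(\varepsilon+\varepsilon^2/4)n^2}
\,\cN_{2/(1-\varepsilon/2)}(\zeta).
\]
By~\eqref{eq:markov}, $|\psi|\le e^{2\varepsilon n^2}$ on this disc w.h.p. We
show below that for every fixed $R\ge1$, w.h.p.,
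\begin{equation}\label{eq:growth}
|\psi(z)|\le e^{3n^2}\qquad\text{for }|z|\le R .
\end{equation}
The important point is that the constant $3$ does not depend on $R$.

Fix $t\in(0,1)$ and take $\varepsilon=t^2$. For large enough $R$, Hadamard's
three-circle theorem gives
\[
\log\psi(t)\le2t^2n^2+3n^2\frac{\log(1/t)}{\log(R/t^2)}\le3t^2n^2 .
\]
By~\eqref{eq:jensen}, $\|\Gamma\|_*\le4tn^{3/2}$ w.h.p. Since $t$ is arbitrary,
the lemma follows from~\eqref{eq:growth}.

\subsection{Proof of the growth estimate}

Let $\mathcal H$ be the Fock space of entire functions
$\Psi(x)=\sum_\alpha c_\alpha x^\alpha$ on $n\times n$ matrices, with
$\|\Psi\|_{\mathcal H}^2=\sum_\alpha\alpha!\,|c_\alpha|^2$. The function
$e_\theta(x)=e^{\ip\theta x}$ has squared norm $e^{|\theta|^2}$, and
$\Psi(\theta)$ is the inner product of $\Psi$ with $e_{\bar\theta}$.

We use the Cauchy decomposition~\cite{FK,Mac}. The space $\mathcal H$ is an
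orthogonal sum of spaces $\mathcal H_\mu$ of polynomials of degree $|\mu|$,
indexed by partitions $\mu$ with at most $n$ parts. With $s_\mu$ denoting the
Schur polynomial, $\dim\mathcal H_\mu=s_\mu(1,\dots,1)^2$. The component of
$e_\theta$ in $\mathcal H_\mu$ has squared norm $b_\mu s_\mu(y)$. Here
$y_1\ge\dots\ge y_n$ are the squared singular values of $\theta$, and
$|\mu|!\,b_\mu$ is the number of standard tableaux of shape $\mu$. In
particular,
\begin{equation}\label{eq:cauchy}
\sum_\mu b_\mu s_\mu(y)=e^{y_1+\dots+y_n}.
\end{equation}
The polynomial $s_\mu$ has nonnegative coefficients and contains the monomial
$y^\mu$. Each of its monomials has degree at least
$\mu_{>j}=\sum_{i>j}\mu_i$ in the variables $y_{j+1},\dots,y_n$.

Fix a small $c=c(R)>0$ and let $j=\lceil cn\rceil$. Let $P$ be the projection
onto the sum of the $\mathcal H_\mu$ with $\mu_{>j}\le cn^2$. Put
$\Psi_x(\cdot)=F(x+\cdot)$ and
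$\mathcal E(x)=\|(I-P)\Psi_x\|_{\mathcal H}$. For $|z|\le R$,
\begin{equation}\label{eq:split}
|F(M+zT)|\le\|\Psi_M\|_{\mathcal H}\,\|Pe_{\bar zT}\|_{\mathcal H}
+e^{R^2n^2/2}\,\mathcal E(M).
\end{equation}
We bound the three unknown quantities in turn.

\paragraph{The norm of $\Psi_M$.}
Parseval's identity for Hermite polynomials gives
$\|\Psi_M\|_{\mathcal H}^2=\int f^{(1)}(M+x)^2\cN_1(x)\,dx$. A Gaussian
integral shows that $x\mapsto\cN_1(\zeta-x)$ has norm $3^{n^2/4}\cN_3(\zeta)$
in $L^2(\cN_1)$. By Minkowski's inequality and~\eqref{eq:markov}, w.h.p.
\[
\|\Psi_M\|_{\mathcal H}\le3^{n^2/4}f^{(3)}(M)\le e^{n^2}F(M).
\]

\paragraph{The projected exponential.}
The polynomials of degree $|\mu|$ in $n^2$ variables have dimension at most
$2^{|\mu|+n^2}$, so this number also bounds $s_\mu(1,\dots,1)$. Let $y^*$ have
its first $j$ entries equal to $2R^2n$ and the others equal to $n$. If
$\mu_{>j}\le cn^2$, then
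$(2R^2n)^{|\mu|}\le(2R^2)^{cn^2}s_\mu(y^*)$. All squared singular values of
$\bar zT$ are at most $R^2n$. By~\eqref{eq:cauchy}, for small $c$,
\[
\|Pe_{\bar zT}\|_{\mathcal H}^2
\le2^{n^2}(2R^2)^{cn^2}e^{2R^2jn+n^2}\le e^{2n^2}.
\]

\paragraph{The remainder.}
At a real frequency $\theta$, the large spikes have characteristic function
$m(\theta)=\prod_i(1+q^2\lambda^2y_i/n)^{-k/2}$. Let
$r(\theta)=e^{-|\theta|^2}\|(I-P)e_{i\theta}\|_{\mathcal H}^2\le1$. If
$y_j>n/q$, then $m(\theta)^2\le q^{-jk}$. Otherwise, multiply
$y_{j+1},\dots,y_n$ by $q$ in~\eqref{eq:cauchy}. Every term with
$\mu_{>j}>cn^2$ grows by a factor of at least $q^{cn^2}$, so
\[
r(\theta)\le q^{-cn^2}\exp\Big(q\sum_{i>j}y_i\Big)\le q^{-cn^2}e^{n^2}.
\]
In both cases $m(\theta)^2r(\theta)\le\epsilon^2$, where
$\epsilon^2=e^{n^2}q^{-cn^2/21}$. The $\mathcal H$-valued function
$x\mapsto\Psi_x$ has Fourier transform
$\widehat f(\theta)m(\theta)e^{-|\theta|^2}e_{i\theta}$. Plancherel's theorem
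therefore gives $\|\mathcal E_\pi\|_{L^2}\le\epsilon\|f_\pi\|_{L^2}$.

To bound $f_\pi$ we use an inequality of Bobkov and Chistyakov~\cite{BC}. If
independent random vectors in $\R^d$ have densities bounded by $M_1,\dots,M_h$,
then their sum has a density bounded by
$(e^{-1}\sum_aM_a^{-2/d})^{-d/2}$. Apply this with $d=n^2$ to the matrices
$Z_a$ conditioned to lie in $\mathcal A_a$, for which
$M_a=(2\pi)^{-d/2}/\Pp[Z_a\in\mathcal A_a]$. The AM--GM inequality and
rescaling give
\[
\|f_\pi\|_{L^\infty}\le q^{-n^2}p_\pi^{1-1/h},\qquad\text{and hence}\qquad
\|f_\pi\|_{L^2}\le q^{-n^2/2}p_\pi^{1-1/(2h)} .
\]
The same holds for $g_\pi$ with $p'_\pi$. For fixed $V$, the at most $2^C$
numbers $p_\pi p'_\pi$ sum to one. By H\"older's inequality,
\[
\sum_\omega\|f_\pi\|_{L^2}\|g_\pi\|_{L^2}\le q^{-n^2}2^{C/(2h)} .
\]
W.h.p.\ $V$ lies in a fixed Frobenius ball $\mathcal B$ of radius $O(qn)$,
whose volume is $e^{O(n^2)}q^{n^2}$. Also
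$\|\bar G_\pi\|_{L^2}\le\|g_\pi\|_{L^2}$. By Cauchy--Schwarz
and~\eqref{eq:cheap},
\[
\E\Big[\mathbf 1_{V\in\mathcal B}\frac{\mathcal E(M)}{F(M)}\Big]
=\int_{V\in\mathcal B}\int\mathcal E_\pi\bar G_\pi\,dx\,d\pi
\le\epsilon\,e^{O(n^2)}2^{C/(2h)}\le q^{-(c/42-o(1))n^2}.
\]
Since $q\to\infty$, we get $\mathcal E(M)\le e^{-R^2n^2}F(M)$ w.h.p. Inserting
the three bounds in~\eqref{eq:split} proves~\eqref{eq:growth}. \qed

\section{Proof of Lemma~\ref{lem:overlap}}\label{app:overlap}

We need three facts about Gaussian spikes, which are proved in
Appendix~\ref{app:gauss}. Their parameters do not depend on $n$.

\begin{lemma}[Weak spikes]\label{lem:weak}
Let $x_1,y_1,x_2,y_2\in\R^n$ be jointly centered Gaussian. Suppose each has a
covariance matrix with operator norm at most $\chi$ and squared Frobenius norm
at most $n/32$. Let $\Delta=(x_1y_1^T+x_2y_2^T)/\sqrt n$, and let $Z$ be an
independent standard Gaussian matrix. Then for every measurable set $E$,
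\[
\Pp[Z+\Delta\in E]\le2\sqrt{\Pp[Z\in E]}+O(\chi^4/n).
\]
\end{lemma}

Call a $2n\times2n$ covariance matrix \emph{$\chi$-bounded} if its spectrum
lies in $[1/\chi,\chi]$. Call it \emph{$(\chi,\eta)$-regular} if in addition
$|\Sigma-I|^2\le\eta n$. A symmetric matrix function $\Phi$ of a standard
Gaussian array $H$ is \emph{centered} if, for all $\chi,t>0$, there is $c>0$
such that for large $n$,
\begin{equation}\label{eq:centered}
\Pp[\ip\Gamma{\Phi(H)-I}>tn]\le e^{-cn^2}
\quad\text{for every symmetric $\Gamma$ with $\|\Gamma\|\le\chi$.}
\end{equation}

\begin{lemma}[One weak observation]\label{lem:posterior}
Let $\tau,\eta\le1/10$, let $\Sigma$ be $(\chi,\eta)$-regular, let
$w\sim N(0,\Sigma)$, and let $Y=Z-\tau\xi(w)$. The law of $(Y,w)$ is contiguous
to a law under which $Y$ is standard Gaussian and $w\sim N(0,\Sigma_+)$ given
$Y$. Here $\Sigma_+=\Sigma_+(\Sigma,Y)$ is $4\chi$-bounded. Under the second
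law, $|\Sigma_+-\Phi(Y)|\le16\chi^2\sqrt{\eta n}$ w.h.p., for a centered
function $\Phi$ that does not depend on $\Sigma$. All statements hold uniformly
in $\Sigma$.
\end{lemma}

A \emph{$(\chi,\eta)$-model} for a random variable $\cO$ is a law of $(\cO,w)$
obtained as follows. Couple $\cO$ with a random $(\chi,\eta)$-regular matrix
$\Sigma$, and then draw $w\sim N(0,\Sigma)$.

\begin{lemma}[Averaging covariances]\label{lem:average}
Let $(\cO,H,\Sigma)$ be jointly distributed, where $H$ is standard Gaussian,
$I(H;\cO)=o(n^2)$, and $\Sigma$ is $\chi$-bounded. Given these variables, draw
$w\sim N(0,\Sigma)$. Suppose that
$|\Sigma-\Phi(H)|\le\eta\sqrt n/(8\chi)$ w.h.p.\ for a centered $\Phi$. Then
the law of $(\cO,w)$ is contiguous to a $(\chi,\eta)$-model for $\cO$.
\end{lemma}

\subsection{Cutting and pasting}

Write the noise in $D$ as $Z'+Z''$, with $Z',Z''$ independent and standard
Gaussian. Define the intermediate points
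\[
M_i=M+Z'+\lambda\sum_{a\le i}\xi(w_a).
\]
By~\eqref{eq:product}, the pair $(\Pi,M_i)$ has density
$F_{\pi,i}(x)G_{\pi,\ell-i}(x)$, where
\[
F_{\pi,i}(x)=\E F_\pi\Big(x-Z'-\lambda\sum_{a\le i}\xi(w_a)\Big),\qquad
G_{\pi,i}(x)=\E G_\pi\Big(x+Z''+\lambda\sum_{a\le i}\xi(w_a)\Big).
\]
From now on $\ell=2k-1$, and $\rho_i$ denotes the density of $(\Pi,M_i)$. Then
\[
\rho_{k-1}\rho_k=(F_{\pi,k-1}G_{\pi,k-1})\,(F_{\pi,k}G_{\pi,k}).
\]
The two factors on the right integrate in $x$ to $p_-(\pi)$ and $p_+(\pi)$. By
Cauchy--Schwarz,
\begin{equation}\label{eq:cut}
\iint\sqrt{\rho_{k-1}\rho_k}\le\int\sqrt{p_-p_+}.
\end{equation}
We will construct a law $\nu$ with $\nu\lhd\rho_{k-1}$ and $\nu\lhd\rho_k$.
This proves the lemma. Indeed, if the right side of~\eqref{eq:cut} tended to
zero, then $E=\{\rho_{k-1}\ge\rho_k\}$ would satisfy $\rho_k(E)\to0$ and
$\rho_{k-1}(E^c)\to0$. Both $\nu(E)$ and $\nu(E^c)$ would then tend to zero.

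The matrix $Z^\circ=(Z'-Z'')/2$ has entries of variance $1/2$. It is
independent of $\Pi$, $M$, $Z'+Z''$ and the spikes. Put
\[
B=M_k-Z^\circ,\qquad B^-=M_{k-1}-Z^\circ=B-\lambda\xi(w_k).
\]
Take an independent $r>0$ with $kr^2$ chi-squared on $k$ degrees of freedom,
and an independent standard Gaussian $w'=(u',v')$. For a small constant
$\alpha>0$, set $\widetilde w=rw_k+\alpha w'$, and define
\[
\nu=\text{law of }\big(\Pi,\ B-\lambda\xi(\widetilde w)+Z^\circ\big).
\]

We use two rotational symmetries. Let $W=[w_1\cdots w_k]$ and
$W^+=[w_k\cdots w_{2k-1}]$. A sum of spikes is unchanged when its matrix of
vectors is multiplied on the right by an orthogonal matrix. Hence, with an
independent $\vartheta\sim N(0,I_k/k)$,
\begin{equation}\label{eq:rotate}
(\Pi,B,rw_k)\overset d=(\Pi,B,W\vartheta),\qquad
(\Pi,B^-,rw_k)\overset d=(\Pi,B^-,W^+\vartheta).
\end{equation}
Both $W$ and $W^+$ have norm at most $2\sqrt n$ w.h.p.

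\subsection{Proof that $\nu\lhd\rho_{k-1}$}

With $(u,v)=rw_k$, we have
\[
B-\lambda\xi(\widetilde w)=B^-+\lambda(1-r^2)\xi(w_k)
-\frac{\lambda\alpha}{\sqrt n}\big(uv'^T+u'(v+\alpha v')^T\big).
\]
The middle term is independent of $Z^\circ$, and its Frobenius norm is bounded
in probability. A bounded shift of a Gaussian has bounded relative entropy, so
$\nu$ is contiguous to the law with this term deleted. Now use the second
identity in~\eqref{eq:rotate} and condition on $(\Pi,B^-,W^+)$. On the event
$\|W^+\|\le2\sqrt n$, the four vectors in the last term are jointly Gaussian
with covariances of norm $O(1)$. Share the scalar $\sqrt2\lambda\alpha$ equally
between the two vectors in each product. For small $\alpha$,
Lemma~\ref{lem:weak} then applies with noise $\sqrt2Z^\circ$. Averaging its
bound gives $\nu\lhd\rho_{k-1}$. We fix such an $\alpha$.

\subsection{Proof that $\nu\lhd\rho_k$}

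Choose a constant integer $J$ so large that, with $s=(2J)^{-1/2}$,
\[
\tau=\frac{\lambda(1+\alpha^2)}{Js}\le\frac1{10}.
\]
Write $Z^\circ=s(Y_1+\dots+Y_J)$ with independent standard Gaussian $Y_l$, and
put
\[
O_l=B+s(Y_1+\dots+Y_l),\qquad\cO_l=(\Pi,O_l).
\]
Thus $\cO_J$ has law $\rho_k$.

\paragraph{An information bound.}
Let $\Xi$ be the standard Gaussian array consisting of $w_1,\dots,w_\ell$,
$(Z'+Z'')/\sqrt2$ and $Y_1,\dots,Y_J$. For fixed $l$, the difference
$a=O_l-M$ is a function of $\Xi$, as is $D$. By~\eqref{eq:product}, the
conditional law of $\Xi$ given $\cO_l$ has density proportional to
\[
F_\Pi\big(O_l-a(\Xi)\big)\;G_\Pi\big(O_l-a(\Xi)+D(\Xi)\big)
\]
with respect to the standard Gaussian law. The derivatives of $a$ and $D$ have
squared operator norm $O(1+\|[w_1\cdots w_\ell]\|^2/n)$, and this quantity has
bounded moments. The inequality~\eqref{eq:lsi}, Cauchy--Schwarz
and~\eqref{eq:score} now give
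\begin{equation}\label{eq:info}
I(\Xi;\cO_l)=o(n^2)\qquad(0\le l\le J).
\end{equation}

\paragraph{Removing the spike in steps.}
Put $\widehat w=\widetilde w/\sqrt{1+\alpha^2}$, and let $P_l$ be the law of
\[
\Big(\big(\Pi,\ O_l-ls\tau\,\xi(\widehat w)\big),\ \widehat w\Big).
\]
The first marginal of $P_J$ is $\nu$. It therefore suffices to prove the
following claim for $l=J$.

\begin{quote}
\emph{Claim.} There is a constant $\chi_l$ such that, for every $\eta>0$, the
law $P_l$ is contiguous to a $(\chi_l,\eta)$-model for $\cO_l$.
\end{quote}

For $l=0$, the first identity in~\eqref{eq:rotate} lets us take $\widehat w$ to
be conditionally Gaussian given $(\cO_0,W)$, with covariance
\[
\Phi(W)=\frac{WW^T/k+\alpha^2I}{1+\alpha^2}.
\]
For a constant $\chi_0$ this matrix is $\chi_0$-bounded w.h.p.; replace it by
$I$ otherwise. The function $\Phi$ is centered, by Bernstein's inequality for
the Gaussian quadratic form $\sum_{i\le k}(w_i^T\Gamma w_i-\tr\Gamma)$.
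Lemma~\ref{lem:average} with $H=W$, together with~\eqref{eq:info}, proves the
claim.

Now assume the claim for $l$, and let $\eta$ be given. The law $P_{l+1}$ is
obtained from $P_l$ by the kernel
\[
((\Pi,O),w)\longmapsto((\Pi,O+sY),w),\qquad Y=Z-\tau\xi(w).
\]
Hence $P_{l+1}$ is contiguous to the image of a $(\chi_l,\eta')$-model for
$\cO_l$, where we may choose $\eta'$ as small as we like. Apply
Lemma~\ref{lem:posterior} conditionally on $\cO_l$ and the covariance $\Sigma$
of this model. By the uniformity in that lemma, we may pass to a law under
which $Y$ is standard Gaussian and independent of $(\cO_l,\Sigma)$, and
$w\sim N(0,\Sigma_+)$.

Under this new law, $((\Pi,O_l+sY),Y)$ is distributed exactly as
$(\cO_{l+1},Y_{l+1})$. So~\eqref{eq:info} supplies the information hypothesis
of Lemma~\ref{lem:average}, with $H=Y$ and $\chi_{l+1}=4\chi_l$. Its
approximation hypothesis holds once
$16\chi_l^2\sqrt{\eta'}\le\eta/(32\chi_l)$. This proves the claim for $l+1$.
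The step size $\tau$ does not depend on $\chi_l$, so the induction reaches
$l=J$. \qed

\section{Proofs of the Gaussian lemmas}\label{app:gauss}

\subsection{Proof of Lemma~\ref{lem:weak}}

Call a sample \emph{good} if $x^T\Sigma x\le n/16$ whenever $x$ is one of the
four vectors and $\Sigma$ is one of the four covariance matrices. Each of these
forms has mean at most $n/32$ and variance $O(\chi^4n)$. A sample is therefore
good except with probability $O(\chi^4/n)$.

Restrict the law of $Z+\Delta$ to good samples. Its density with respect to the
law of $Z$ has second moment
$\E[\mathbf 1_{\rm good}\mathbf 1_{{\rm good}'}e^{\ip\Delta{\Delta'}}]$, where
primes denote an independent copy. We have
\[
\ip\Delta{\Delta'}\le\frac1{2n}\sum_{i,j=1}^2
\big(\ip{x_i}{x'_j}^2+\ip{y_i}{y'_j}^2\big).
\]
The right side is an average of eight terms of the form $4U^2/n$. Given a good
primed sample, each $U$ is centered Gaussian with variance at most $n/16$, so
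$\E e^{4U^2/n}\le\sqrt2$. By convexity the second moment is at most $\sqrt2$.
Cauchy--Schwarz completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:posterior}}

Regularity gives $|\Sigma|^2\le3n$. Lemma~\ref{lem:weak}, with
$x_1=\sqrt\tau\,u$, $y_1=-\sqrt\tau\,v$ and $x_2=y_2=0$, shows that the law of
$Y$ is contiguous to the standard Gaussian law.

Let $an$ and $bn$ be the traces of the two diagonal blocks of $\Sigma$. The
posterior density of $w$ given $Y$ is proportional to
$\exp(-\frac12w^T\Lambda w-e(w))$, where
\begin{gather*}
\Lambda=\Sigma^{-1}+\tau^2\begin{pmatrix}bI&0\\0&aI\end{pmatrix}
+\tau\widehat Y,\qquad
\widehat Y=\frac1{\sqrt n}\begin{pmatrix}0&Y\\Y^T&0\end{pmatrix},\\
e(w)=\frac{\tau^2}{2n}(|u|^2-an)(|v|^2-bn).
\end{gather*}

\paragraph{Positivity of $\Lambda$.}
Suppose that $Y$ is standard Gaussian. We use the comparison method of
Gordon~\cite{Gordon}. Put $c=1/(2\chi)$ and $\Sigma'=(\Sigma^{-1}-cI)^{-1}$,
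and let $a'n,b'n$ be the traces of its diagonal blocks. Since
$\Sigma'\preceq\Sigma+2c\Sigma^2$, we have $a'\le a+6c$ and $b'\le b+6c$.

Let $y,y'\in\R^n$ and $z\in\R$ be standard Gaussian. On the unit sphere, the
processes
\[
-u^TYv+z|u||v|\qquad\text{and}\qquad|v|\ip yu+|u|\ip{y'}v
\]
have equal variances. The covariance of the first exceeds that of the second by
$(|u||\tilde u|-\ip u{\tilde u})(|v||\tilde v|-\ip v{\tilde v})\ge0$. By
Slepian's inequality, a deterministic upper envelope that holds w.h.p.\ for the
second process also holds w.h.p.\ for the first. By AM--GM,
\[
\frac{2\tau}{\sqrt n}\big(|v|\ip yu+|u|\ip{y'}v\big)
\le\tau^2(b'|u|^2+a'|v|^2)+|L^Tw|^2,
\]
where $L$ has columns $(y,0)/\sqrt{a'n}$ and $(0,y')/\sqrt{b'n}$. Chebyshev's
inequality gives $L^T\Sigma'L\to I_2$ in probability. Thus
$|L^Tw|^2\le w^T\Sigma'^{-1}w+c/8$ for all unit $w$, w.h.p. The term
$z/\sqrt n$ is negligible, so w.h.p., for all unit $w$,
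\[
-\tau w^T\widehat Yw\le w^T\Sigma'^{-1}w+\tau^2(b'|u|^2+a'|v|^2)+c/4 .
\]
It follows that $\Lambda\succeq(c-6c\tau^2-c/4)I\succeq I/(4\chi)$. Also
$\|\widehat Y\|\le3$ w.h.p., and then $\Lambda\preceq4\chi I$. Let $E$ be the
event that these three bounds hold. Set $\Sigma_+=\Lambda^{-1}$ on $E$, and
$\Sigma_+=I$ otherwise.

\paragraph{Contiguity.}
The event $E$ also holds w.h.p.\ under the spiked law of $Y$. On $E$,
inequality~\eqref{eq:lsi} bounds the relative entropy of the posterior with
respect to $N(0,\Sigma_+)$ by $2\chi\,\E[|\nabla e|^2\mid Y]$. Moreover,
\[
\E|\nabla e|^2=\frac{\tau^4}{n^2}\,
\E\big[|u|^2(|v|^2-bn)^2+|v|^2(|u|^2-an)^2\big]=O(1).
\]
The joint law is thus contiguous to the law in which the posterior is replaced
by $N(0,\Sigma_+)$. That law is in turn contiguous to the one in which $Y$ is
also replaced by a standard Gaussian matrix.

\paragraph{The function $\Phi$.}
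Let $\varphi(x)=(1+\tau^2+\tau x)^{-1}$ on $[-3,3]$, extended by constants, and
put $\Phi(Y)=\varphi(\widehat Y)$. On $E$ we have
$|\Lambda-\Phi(Y)^{-1}|\le(\chi+1)\sqrt{\eta n}$, and the resolvent identity
gives $|\Sigma_+-\Phi(Y)|\le16\chi^2\sqrt{\eta n}$.

The law of $Y$ is invariant under left and right rotations and under
transposition, so $\E\Phi(Y)$ is a multiple of $I$. The spectrum of
$\widehat Y$ converges to the semicircle law on $[-2,2]$. That law is symmetric
and has Stieltjes transform $\tau$ at the point $\tau+1/\tau$, so it integrates
$\varphi$ to $1$. Hence $\E\Phi(Y)=(1+o(1))I$. Finally,
$Y\mapsto\ip\Gamma{\Phi(Y)}$ is $O(\|\Gamma\|)$-Lipschitz in the Frobenius
norm. Gaussian concentration gives~\eqref{eq:centered}. \qed

\subsection{Proof of Lemma~\ref{lem:average}}

Given $(\cO,H,\Sigma)$, draw independent samples $x_1,x_2,\dots$ from
$N(0,\Sigma)$. Let $p=\lceil8\chi^2/\eta\rceil$ and $T=\lceil\beta n\rceil$,
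where $\beta>0$ is a small constant chosen below. Let $a_j$ be the conditional
differential entropy of $x_{j+1}$ given $(\cO,x_1,\dots,x_j)$. By
exchangeability the sequence $a_j$ is nonincreasing. Since $\Sigma$ is
$\chi$-bounded, it lies in an interval of length $2n\log\chi$. Hence some
$j<T$ satisfies
\[
a_j-a_{j+p}\le(2p/\beta)\log\chi .
\]

Put $\mathcal S=(\cO,x_1,\dots,x_j)$. Compare the true law of
$(\mathcal S,x_{j+1},\dots,x_{j+p})$ with the law in which the last $p$ samples
are conditionally independent given $\mathcal S$, with the same conditional
marginals. Their relative entropy is
\[
\sum_{i=0}^{p-1}(a_j-a_{j+i})\le(2p^2/\beta)\log\chi=O(1),
\]
so the first is contiguous to the second. Apply the map that outputs $\cO$ and
$p^{-1/2}\sum_{i=1}^px_{j+i}$. The first law becomes that of $(\cO,w)$. Under
the second, the normalized sum can be represented as a Gaussian with random
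covariance
\[
\Sigma^*=\frac1p\sum_{i=1}^p\Sigma_i ,
\]
where the pairs $(H_i,\Sigma_i)$ are independent draws from the conditional law
of $(H,\Sigma)$ given $\mathcal S$. The matrix $\Sigma^*$ is $\chi$-bounded. It
remains to show that $|\Sigma^*-I|^2\le\eta n$ w.h.p., since we may replace it
by $I$ on the exceptional event.

The density of $H$ given $\mathcal S$, relative to the standard Gaussian law,
is a product of two factors. The first is its relative density given $\cO$.
The logarithm of this factor has mean $o(n^2)$, and its negative part has mean
at most $1$, so it is $o(n^2)$ in probability. The second factor is the ratio
of the densities of $(x_1,\dots,x_j)$ given $(\cO,H)$ and given $\cO$. Both are
mixtures of Gaussians with $\chi$-bounded covariances, so the ratio is at most
$\chi^{2nj}\exp(\frac\chi2\sum_{i\le j}|x_i|^2)$. W.h.p.\
$\sum_{i\le j}|x_i|^2\le4\chi nT$. The relative density, evaluated at $H$, is
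therefore at most $e^{5\chi^2\beta n^2}$ w.h.p.

Given $\mathcal S$, the matrix $\Gamma=\Sigma_2-I$ is independent of $H_1$, and
$\|\Gamma\|\le\chi$. Let $c$ be the constant in~\eqref{eq:centered} for
$t=\eta/4$. A change of measure gives
\[
\Pp[\ip{\Sigma_2-I}{\Phi(H_1)-I}>\eta n/4]
\le o(1)+e^{5\chi^2\beta n^2-cn^2},
\]
which tends to zero for small $\beta$. By hypothesis, replacing $\Phi(H_1)$ by
$\Sigma_1$ changes the inner product by at most
$\chi\sqrt{2n}\cdot\eta\sqrt n/(8\chi)\le\eta n/4$, w.h.p. The same holds for
every pair of distinct indices. Expanding the square, we obtain w.h.p.
\[
|\Sigma^*-I|^2\le\frac{2\chi^2n}p+\frac{\eta n}2\le\eta n . \qquad\qed
\]

\end{document}
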